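\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[Asymptotic strong Feller without Malliavin calculus]
{Weak observability and asymptotic strong Feller\\ without Malliavin calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Xiang proved that asymptotic regularity of a non-autonomous linear SPDE is equivalent to weak observability and to approximate null controllability. They also showed that weak observability of the linearizations is sufficient in the semilinear case. We give short proofs of both theorems in full generality. In the linear case, the gradient estimate is the observability inequality evaluated at the mean gradient of the test function. In the semilinear case, the same argument works after conditioning on all but a small independent part of the noise. Neither gradient estimate requires the construction of a control, and Malliavin calculus is replaced by integration by parts in one real variable.
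\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{Sec 1}

\subsection{Background and motivation}

An SPDE with degenerate noise may fail to be strong Feller and still be uniquely ergodic. To treat such equations, Hairer and Mattingly \cite{HM-06,HM-11} introduced the asymptotic strong Feller property, which they verified by means of gradient estimates with a small remainder. We use the one-step form of these estimates considered in \cite{LX-26}.

Throughout, $H$ and $U$ are real separable Hilbert spaces, and derivatives are taken in the G\^ateaux sense. A \emph{test function} is a bounded differentiable function $\varphi\colon H\to\R$ with bounded gradient. Such a function is Lipschitz, and its gradient is Borel measurable.

\begin{definition}\label{def1}
A Markov semigroup $\{P_t\}_{t\geq0}$ on $H$ is \emph{$\alpha$-asymptotically regular in time $T$} if, for some $C>0$, all $x\in H$ and all test functions $\varphi$,
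\[
 \|\nabla P_T\varphi(x)\|\leq C\|\varphi\|_\infty+\alpha\|\nabla\varphi\|_\infty .
\]
\end{definition}

For linear equations, the strong Feller property corresponds to null controllability; see \cite{DPZ-96} and the recent treatments \cite{GP,LX-note}. Liu and Xiang \cite{LX-26} found the analogous characterization of asymptotic regularity, together with a sufficient condition for semilinear equations. Their proofs follow the strategy of \cite{HM-06}. One constructs a control that nearly cancels a variation of the initial datum, and then integrates by parts on Wiener space in the direction of that control. For nonlinear equations the control is anticipating, so its Malliavin derivative has to be estimated as well. The same strategy underlies the mixing results for localized noise in \cite{LXZ-AC,LXZ-NS}.

The purpose of this paper is to show that the theorems of \cite{LX-26} can be reached without this detour. The observability inequality can be applied directly to a suitable deterministic vector.

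\subsection{SPDE setting and PDE control}

We begin with the autonomous equation and its controlled counterpart,
\begin{align}
 dX&=AX\,dt+B\,dW_t, & X_0&=x,\label{eq aut}\\
 dY&=AY\,dt+Bh(t)\,dt, & Y_0&=y.\label{eq aut control}
\end{align}
Here $A$ generates a strongly continuous semigroup $S(t)$ on $H$, $B\in\cL(U;H)$, and $W$ is a cylindrical Wiener process on $U$. Writing $\cL_2$ for the Hilbert--Schmidt class, we assume that $\int_0^T\|S(t)B\|_{\cL_2(U;H)}^2dt<\infty$.

\begin{definition}\label{def2}
System \eqref{eq aut control} is \emph{$\alpha$-null controllable in time $T$} if, for some $C>0$, every $y\in H$ admits a control with $\|h\|_{L^2(0,T;U)}\leq C\|y\|$ and $\|Y_T\|\leq\alpha\|y\|$.
\end{definition}

\begin{definition}\label{def3}
It is \emph{$\alpha$-weakly observable in time $T$} if, for some $C>0$,
\[
 \|S(T)^*z\|\leq C\|B^*S(T-\cdot)^*z\|_{L^2(0,T;U)}+\alpha\|z\|,\qquad z\in H.
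\]
\end{definition}

Inequalities of this kind go back to Lebeau and Robbiano \cite{LR-95}. Tr\'elat, Wang and Xu \cite{TWX-20} related the two definitions by Fenchel duality.

\subsection{Main results}

The first theorem that we reprove is \cite[Theorem 1.4]{LX-26}.

\begin{theorem}\label{thm 1}
For each $T>0$, the following properties in time $T$ are equivalent.
\begin{itemize}
 \item[(i)] The semigroup of \eqref{eq aut} is $\alpha_1$-asymptotically regular for some $\alpha_1\in(0,1)$.
 \item[(ii)] System \eqref{eq aut control} is $\alpha_2$-weakly observable for some $\alpha_2\in(0,1)$.
 \item[(iii)] System \eqref{eq aut control} is $\alpha_3$-null controllable for some $\alpha_3\in(0,1)$.
\end{itemize}
If {\rm(ii)} or {\rm(iii)} holds with a parameter $\alpha$, then all three hold with that parameter.
\end{theorem}

The proof rests on the vector $z_\varphi=\E\nabla\varphi(X_T)$, which satisfies
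\[
 \nabla P_T\varphi(x)=S(T)^*z_\varphi,\qquad
 \|B^*S(T-\cdot)^*z_\varphi\|_{L^2(0,T;U)}\leq\|\varphi\|_\infty,\qquad
 \|z_\varphi\|\leq\|\nabla\varphi\|_\infty .
\]
Thus (i) is obtained from (ii), term by term, by setting $z=z_\varphi$. Conversely, for every $z$ there is a test function for which $z_\varphi$ is nearly $z$ and the two bounds are good enough to recover (ii). Controllability plays no part in this equivalence.

\medskip
\noindent{\bf Generalizations.} The argument covers both extensions proved in \cite{LX-26}.
\begin{itemize}
 \item[1)] It applies unchanged to \emph{non-autonomous linear equations}. This is Theorem~\ref{thm 2}, which contains Theorem~\ref{thm 1}.
 \item[2)] For \emph{semilinear equations} the linearized flow is random, so it cannot be taken out of the expectation. We write the noise in law as $\sqrt{1-\varepsilon^2}\,W'+\varepsilon W$ and condition on $W'$. The linearized flow is then deterministic up to an error $O(\varepsilon)$, and the linear argument gives Theorem~\ref{thm 3}.
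\end{itemize}
The saving is largest in the second case. The proof in \cite[Section 3]{LX-26} uses Fenchel--Rockafellar duality, a regularized inverse of the Gramian, the Skorokhod isometry, and Hilbert--Schmidt bounds on Malliavin derivatives of the linearized flow. None of these is needed here.

\begin{remark}[Sources of the ideas]
The sine test functions in (i)$\Rightarrow$(ii) are taken from \cite{LX-26}. The implication (iii)$\Rightarrow$(ii) is the usual duality computation, and our proof of its converse is the standard nearest-point argument of convex analysis. Lemma~\ref{lem Stein} comes from Stein's identity \cite{Stein-81}; the resulting bound on a mean gradient is of the type studied by Cacoullos \cite{Cacoullos-82}. The splitting of the noise is the one in Mehler's formula \cite[Section 1.4]{Nualart-06}. Our contribution is to apply the observability inequality to the mean gradient, and to use the splitting to make this possible for nonlinear equations. A different way to avoid inverting the Malliavin matrix appears in R.~Liu and Lu \cite{LL-26}. It uses compactness and finite-dimensional random shifts, and yields a Wasserstein contraction rather than a gradient estimate.
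\end{remark}

\subsection{Applications}

In \cite[Sections 4--6]{LX-26}, weak observability is verified for the Oseen equation, for non-autonomous parabolic equations, and for the linearized parabolic Sine--Gordon equation, each with finitely many localized noise modes. Our hypotheses are implied by those of \cite{LX-26}, so these applications carry over, and we do not repeat them.

\subsection*{Organization of the paper}
Section~\ref{Sec 2} treats linear equations and is self-contained. Section~\ref{Sec 3} treats semilinear equations.

\section{The equivalence in the linear case}\label{Sec 2}

Fix $T>s\geq0$. We consider, on $[s,T]$,
\begin{align}
 dX&=A(t)X\,dt+G(t)\,dt+B(t)\,dW_t, & X_s&=x,\label{eq lin}\\
 dY&=A(t)Y\,dt+B(t)h(t)\,dt, & Y_s&=y.\label{eq lin control}
\end{align}
The operators $A(t)$ generate a strongly continuous evolution family $S(t,r)$ on $H$. We assume that $G\in L^2(s,T;H)$, $B\in L^2(s,T;\cL(U;H))$ and
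\[
 \int_s^T\|S(T,r)B(r)\|_{\cL_2(U;H)}^2\,dr<\infty .
\]
The last condition follows from the weighted one imposed in \cite{LX-26}.

Set $\cH=L^2(s,T;U)$, $J=S(T,s)$, and
\[
 Lh=\int_s^TS(T,r)B(r)h(r)\,dr,\quad
 m=\int_s^TS(T,r)G(r)\,dr,\quad
 \zeta=\int_s^TS(T,r)B(r)\,dW_r .
\]
Then $L\colon\cH\to H$ is bounded, $L^*z=B(\cdot)^*S(T,\cdot)^*z$, and the mild solutions satisfy
\[
 X_T=Jx+m+\zeta,\qquad Y_T=Jy+Lh .
\]
Put $P_{s,T}\varphi(x)=\E\varphi(X_T)$. For $h\in\cH$, write $W(h)=\int_s^T\langle h(r),dW_r\rangle$. By the It\^o isometry,
\begin{equation}\label{eq Ito}
 \E W(h)^2=\|h\|^2,\qquad \E[W(h)\zeta]=Lh,\qquad \langle z,\zeta\rangle\sim\mathcal N(0,\|L^*z\|^2).
\end{equation}

The next statement is \cite[Theorem 2.1]{LX-26}, with the constants displayed.

\begin{theorem}\label{thm 2}
Given $C,\alpha>0$, consider the following properties.
\begin{itemize}
 \item[(i)] $\|\nabla P_{s,T}\varphi(x)\|\leq C\|\varphi\|_\infty+\alpha\|\nabla\varphi\|_\infty$ for all $x\in H$ and all test functions $\varphi$.
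 \item[(ii)] $\|J^*z\|\leq C\|L^*z\|+\alpha\|z\|$ for all $z\in H$.
 \item[(iii)] Every $y\in H$ admits $h\in\cH$ with $\|h\|\leq C\|y\|$ and $\|Jy+Lh\|\leq\alpha\|y\|$.
\end{itemize}
Properties {\rm(ii)} and {\rm(iii)} are equivalent and imply {\rm(i)}, with the same constants. If the estimate in {\rm(i)} holds at one point $x$, then {\rm(ii)} holds with the constants $e^{\kappa^2/2}C/\kappa$ and $e^{\kappa^2/2}\alpha$, for every $\kappa>0$.
\end{theorem}

If $\alpha<1$, then $e^{\kappa^2/2}\alpha<1$ for small $\kappa$. Hence the existence of constants $C>0$ and $\alpha\in(0,1)$ is equivalent for the three properties. Theorem~\ref{thm 1} is the case $s=0$, $G=0$ with constant $A$ and $B$.

We need one fact about Gaussian vectors. We state it in a Banach space so that it also serves in Section~\ref{Sec 3}.

\begin{lemma}\label{lem Stein}
Let $\cE$ be a separable Banach space, let $(Z,g)$ be a centered Gaussian vector in $\cE\times\R$, and put $k=\E[gZ]$. If $\Psi\colon\cE\to\R$ is bounded, Lipschitz, and everywhere differentiable in the direction $k$, then
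\[
 |\E\,\partial_k\Psi(Z)|\leq(\E g^2)^{1/2}\|\Psi\|_\infty .
\]
\end{lemma}

\begin{proof}
By homogeneity we may take $\E g^2=1$. Then $Z-gk$ is uncorrelated with $g$, hence independent of it. Condition on $Z-gk$ and put $\psi(t)=\Psi(Z-gk+tk)$. Integration by parts against the standard normal density gives $\E\psi'(g)=\E[g\psi(g)]$, which is at most $\|\Psi\|_\infty$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 2}]
Fix $x\in H$. Differentiation under the expectation gives
\begin{equation}\label{eq grad}
 \nabla P_{s,T}\varphi(x)=J^*z_\varphi,\qquad z_\varphi:=\E\nabla\varphi(Jx+m+\zeta).
\end{equation}

\smallskip
\noindent(ii)$\Rightarrow$(i). Apply Lemma~\ref{lem Stein} to $Z=\zeta$, $g=W(h)$ and $\Psi=\varphi(Jx+m+\cdot)$. By \eqref{eq Ito}, it gives $|\langle z_\varphi,Lh\rangle|\leq\|h\|\|\varphi\|_\infty$ for all $h\in\cH$. Hence $\|L^*z_\varphi\|\leq\|\varphi\|_\infty$. Since also $\|z_\varphi\|\leq\|\nabla\varphi\|_\infty$, property (ii) at $z=z_\varphi$ yields (i).

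\smallskip
\noindent(i)$\Rightarrow$(ii). Given $z\in H$ and $\lambda>\|L^*z\|/\kappa$, take $\varphi(w)=\lambda\sin(\langle z,w-Jx-m\rangle/\lambda)$. By \eqref{eq Ito},
\[
 z_\varphi=\E\cos(\langle z,\zeta\rangle/\lambda)\,z=e^{-\|L^*z\|^2/(2\lambda^2)}z .
\]
So (i) and \eqref{eq grad} give $e^{-\kappa^2/2}\|J^*z\|\leq C\lambda+\alpha\|z\|$. Now let $\lambda\downarrow\|L^*z\|/\kappa$.

\smallskip
\noindent(ii)$\Leftrightarrow$(iii). Both directions come from the identity
\begin{equation}\label{eq duality}
 \langle z,Jy+Lh\rangle=\langle J^*z,y\rangle+\langle L^*z,h\rangle .
\end{equation}
If (iii) holds, it gives $\langle J^*z,y\rangle\leq(\alpha\|z\|+C\|L^*z\|)\|y\|$ for all $y$, which is (ii). If (ii) holds, let $h$ minimize $\|Jy+Lh\|$ over the weakly compact ball $\|h\|\leq C\|y\|$, and put $z=Jy+Lh$. Minimality gives $\langle L^*z,h'-h\rangle\geq0$ for all $h'$ in the ball, that is, $\langle L^*z,h\rangle=-C\|y\|\|L^*z\|$. Then \eqref{eq duality} gives
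\[
 \|z\|^2\leq(\|J^*z\|-C\|L^*z\|)\|y\|\leq\alpha\|z\|\|y\|,
\]
which is (iii).
\end{proof}

\section{Asymptotic strong Feller in the semilinear case}\label{Sec 3}

Fix $T>0$ and let $\{P_t\}_{t\geq0}$ be the Markov semigroup of
\begin{equation}\label{eq nl}
 dX=AX\,dt+F(X)\,dt+B\,dW_t,\qquad X_0=x .
\end{equation}
Here $B\in\cL_2(U;H)$, and $A$ generates a strongly continuous semigroup $S(t)$. The map $F\colon H\to H$ is differentiable, and $\nabla F\colon H\to\cL(H)$ is bounded and strongly continuous. We assume that, for some Hilbert space $V\hookrightarrow H$ and constants $\gamma\in[0,1/2)$, $M>0$,
\begin{align}
 \|S(t)\|_{\cL(H;V)}&\leq Mt^{-\gamma}, && 0<t\leq T,\label{eq smoothing}\\
 \|\nabla F(w+a)b-\nabla F(w)b\|&\leq M\|a\|_V\|b\|_V, && w\in H,\ a,b\in V.\label{eq F}
\end{align}
In \cite{LX-26}, the semigroup is also analytic, and \eqref{eq F} is replaced by the bound $\|\nabla^2F(w)(a,b)\|\leq M\|a\|_V\|b\|_V$. That bound implies \eqref{eq F} by the mean value inequality.

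Let $\cE=C([0,T];H)$ and $\cH=L^2(0,T;U)$, and write $(S*v)_t=\int_0^tS(t-r)v_r\,dr$. For $\xi\in\cE$, $y\in H$ and $h\in\cH$, the controlled linearization along $\xi$ is
\begin{equation}\label{eq Y}
 Y^\xi=S(\cdot)y+S*\big(\nabla F(\xi)Y^\xi+Bh\big).
\end{equation}
Its terminal value has the form $Y^\xi_T=J_\xi y+L_\xi h$, with bounded operators $J_\xi$ and $L_\xi$. In terms of the evolution family $\cU_\xi$ of $A+\nabla F(\xi_t)$, we have $J_\xi=\cU_\xi(T,0)$ and $L_\xi^*z=B^*\cU_\xi(T,\cdot)^*z$.

The following is \cite[Theorem 3.1]{LX-26}, in a quantitative form.

\begin{theorem}\label{thm 3}
Suppose that, for some $C>0$ and $\alpha\in(0,1)$,
\begin{equation}\label{eq obs}
 \|J_\xi^*z\|\leq C\|L_\xi^*z\|+\alpha\|z\|,\qquad \xi\in\cE,\ z\in H .
\end{equation}
Then, for all $\varepsilon\in(0,1]$, all $x\in H$ and all test functions $\varphi$,
\begin{equation}\label{eq main}
 \|\nabla P_T\varphi(x)\|\leq\frac{C}{\varepsilon}\|\varphi\|_\infty+\big(\alpha+K(1+C)\varepsilon\big)\|\nabla\varphi\|_\infty ,
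\end{equation}
where $K$ depends only on $T,S,V,B,F$. In particular, $\{P_t\}_{t\geq0}$ is $\alpha'$-asymptotically regular in time $T$ for every $\alpha'\in(\alpha,1)$.
\end{theorem}

The proof of (iii)$\Rightarrow$(ii) above applies to any pair of bounded operators. We therefore also recover \cite[Corollary 3.2]{LX-26}.

\begin{corollary}
The conclusion of Theorem~\ref{thm 3} holds if, for all $\xi\in\cE$ and $y\in H$, there is $h\in\cH$ with $\|h\|\leq C\|y\|$ and $\|Y^\xi_T\|\leq\alpha\|y\|$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
Step 1 recalls how to differentiate the solution. Steps 2 and 3 prove the estimate for a small noise added to an arbitrary deterministic input, and Step 4 averages over that input. The constant $K$ may change from line to line, but depends only on $T,S,V,B,F$.

\medskip
\noindent{\it Step 1: The solution map.}
For $f\in\cE$, let $\Gamma(f)\in\cE$ be the unique solution of $u=f+S*F(u)$. Since $F$ is Lipschitz, $\Gamma$ is well defined, and it is Lipschitz by Gronwall's lemma. The stochastic convolution $Z_t=\int_0^tS(t-r)B\,dW_r$ is a centered Gaussian vector in $\cE$ with $\E\|Z\|_\cE<\infty$; see \cite[Chapters 2 and 5]{DPZ-14}. The mild solution of \eqref{eq nl} is $X=\Gamma(S(\cdot)x+Z)$.

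Let $u=\Gamma(f)$ and $k=S(\cdot)y+S*(Bh)$. By \eqref{eq Y},
\[
 u+\delta Y^u=\Gamma(f+\delta k-S*R_\delta),\qquad R_\delta:=F(u+\delta Y^u)-F(u)-\delta\nabla F(u)Y^u .
\]
Dominated convergence gives $\|R_\delta\|_{L^1(0,T;H)}=o(\delta)$, so $\Gamma(f+\delta k)=u+\delta Y^u+o(\delta)$ in $\cE$. Hence the bounded Lipschitz function $\Psi(f):=\varphi(\Gamma(f)_T)$ satisfies
\begin{equation}\label{eq dPsi}
 \partial_k\Psi(f)=\langle\nabla\varphi(u_T),Y^u_T\rangle .
\end{equation}

\medskip
\noindent{\it Step 2: Freezing the linearization.}
Fix a deterministic $f\in\cE$, and put $\xi=\Gamma(f)$ and $u=\Gamma(f+\varepsilon Z)$. We claim that, for deterministic $y$ and $h$,
\begin{equation}\label{eq freeze}
 \E\|Y^u_T-Y^\xi_T\|\leq K\varepsilon(\|y\|+\|h\|).
\end{equation}
Write $\|\cdot\|_{L^2V}$ for the norm of $L^2(0,T;V)$. Since $t^{-\gamma}$ is square integrable, \eqref{eq smoothing}, the Cauchy--Schwarz inequality and the It\^o isometry give
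\[
 \|S(\cdot)y\|_{L^2V}\leq K\|y\|,\qquad
 \|S*v\|_{L^2V}\leq K\|v\|_{L^2(0,T;H)},\qquad
 \E\|Z\|_{L^2V}^2\leq K .
\]
By Gronwall's lemma, $\|u-\xi\|_\cE\leq K\varepsilon\|Z\|_\cE$ and $\|Y^\xi\|_\cE\leq K(\|y\|+\|h\|)$. Inserting these bounds into $u-\xi=\varepsilon Z+S*(F(u)-F(\xi))$ and into \eqref{eq Y}, we get
\begin{equation}\label{eq V bounds}
 \E\|u-\xi\|_{L^2V}\leq K\varepsilon,\qquad \|Y^\xi\|_{L^2V}\leq K(\|y\|+\|h\|).
\end{equation}
The difference $D=Y^u-Y^\xi$ solves
\[
 D=S*\big(\nabla F(u)D\big)+S*\big((\nabla F(u)-\nabla F(\xi))Y^\xi\big).
\]
By Gronwall's lemma and \eqref{eq F}, $\|D_T\|\leq K\|u-\xi\|_{L^2V}\|Y^\xi\|_{L^2V}$. Together with \eqref{eq V bounds}, this proves \eqref{eq freeze}.

\medskip
\noindent{\it Step 3: Observability at the mean gradient.}
Keep $f,\xi,u$ as in Step 2, and set $z=\E\nabla\varphi(u_T)$. Since $Y_T^\xi=J_\xi y+L_\xi h$ is deterministic, \eqref{eq dPsi} and \eqref{eq freeze} give
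\begin{equation}\label{eq key}
 \big|\E\,\partial_k\Psi(f+\varepsilon Z)-\langle z,J_\xi y+L_\xi h\rangle\big|
 \leq K\varepsilon(\|y\|+\|h\|)\|\nabla\varphi\|_\infty .
\end{equation}

First take $y=0$. Then $k=S*(Bh)=\E[W(h)Z]$ by the It\^o isometry. Lemma~\ref{lem Stein}, applied to the pair $(\varepsilon Z,\varepsilon^{-1}W(h))$ and the function $\Psi(f+\cdot)$, bounds the expectation in \eqref{eq key} by $\varepsilon^{-1}\|h\|\|\varphi\|_\infty$. As $h$ is arbitrary,
\[
 \|L_\xi^*z\|\leq\varepsilon^{-1}\|\varphi\|_\infty+K\varepsilon\|\nabla\varphi\|_\infty .
\]
Next take $h=0$ in \eqref{eq key}, and bound $\|J_\xi^*z\|$ by \eqref{eq obs}, using $\|z\|\leq\|\nabla\varphi\|_\infty$. This gives, for every $f\in\cE$,
\begin{equation}\label{eq small noise}
 \big|\E\,\partial_{S(\cdot)y}\Psi(f+\varepsilon Z)\big|
 \leq\Big(\frac C\varepsilon\|\varphi\|_\infty+\big(\alpha+K(1+C)\varepsilon\big)\|\nabla\varphi\|_\infty\Big)\|y\| .
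\end{equation}

\medskip
\noindent{\it Step 4: Splitting the noise.}
Let $Z'$ be an independent copy of $Z$. Then $\sqrt{1-\varepsilon^2}\,Z'+\varepsilon Z$ has the same law as $Z$. Differentiating $P_T\varphi(x)=\E\Psi(S(\cdot)x+Z)$ under the expectation, we obtain
\[
 \langle\nabla P_T\varphi(x),y\rangle
 =\E\,\partial_{S(\cdot)y}\Psi\big(S(\cdot)x+\sqrt{1-\varepsilon^2}\,Z'+\varepsilon Z\big).
\]
Condition on $Z'$ and apply \eqref{eq small noise} with $f=S(\cdot)x+\sqrt{1-\varepsilon^2}\,Z'$. This proves \eqref{eq main}. For the last assertion, choose $\varepsilon$ so that $K(1+C)\varepsilon\leq\alpha'-\alpha$.
\end{proof}

\end{document}
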